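\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\large\bf Bounds on the Effect of Space-Time Torsion\\
on $t\bar t$ Observables at Hadron Colliders}
\end{center}

\begin{abstract}
We determine how large the top quark forward-backward asymmetry at the Tevatron can be in the presence of propagating axial torsion. We show that, to all orders in the torsion couplings, torsion and QCD generate no charge asymmetry below order $\alpha_s^3$. The leading effect is therefore the interference with the photon and the $Z$ boson. At this order we derive an optimal bound, valid for any number of torsion states with arbitrary masses, widths and flavour-diagonal couplings. For a Standard Model value of $0.095$ it gives $A_{FB}\le 0.117$. A heavy torsion field with a universal coupling lowers the asymmetry, contrary to an earlier claim. By comparing the torsion signal with one excluded by CMS, we also raise the published $t\bar t$ limits on the torsion mass from $1.8$--$2.7$~TeV to $4.2$~TeV.
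\end{abstract}

\section{Introduction}

The top quark is produced in large numbers at hadron colliders and decays before it can hadronize, so its production can be both calculated and measured precisely. This makes top pair production a good place to look for interactions beyond the Standard Model (SM). Differences between the top and antitop distributions are especially useful, because QCD generates them only at order $\alpha_s^3$ \cite{KR}.

At the Tevatron such a difference appears as a forward-backward asymmetry $A_{FB}$. The early results $0.158\pm0.075$ from CDF \cite{CDF11} and $0.196\pm0.065$ from D0 \cite{D0} were above the SM expectation, and CDF found that the excess grew with the invariant mass $M_{t\bar t}$ of the pair \cite{CDF11,CDF12}. Electroweak and higher-order QCD corrections have since raised the prediction to $0.095\pm0.007$ \cite{HP,CFM}, which is compatible with the final Tevatron average $0.128\pm0.025$ \cite{comb}. The related charge asymmetry $A_C$ at the LHC also agrees with the SM \cite{ATLAS}.

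Space-time torsion is a possible low-energy trace of a theory which includes gravity. In the effective approach it behaves as a massive vector field with axial couplings to fermions \cite{Shapiro}, and its collider signals were worked out in \cite{BS}. Ayazi and Mohammadi Najafabadi \cite{AM} studied its effect on the top pair asymmetries. They concluded that a torsion field heavier than 1~TeV with a universal coupling can account for the Tevatron excess while respecting the other $t\bar t$ measurements. Later, de Almeida et al.\ \cite{deA} obtained lower limits of up to $2.7$~TeV on the torsion mass from LHC data. These are the strongest $t\bar t$ limits stated for torsion that we know of.

Many other explanations of the asymmetry have been examined; see \cite{review} for a review. It is well known that a colour singlet in the $s$ channel does not interfere with gluon exchange at tree level \cite{Cao,Choudhury}. This applies to torsion and removes the term on which the conclusion of \cite{AM} rests, but it does not tell us what torsion can do. The interference with the photon and the $Z$, which is neglected in \cite{Cao}, remains, and colour allows an interference with QCD at the next order. Such terms have been evaluated numerically for contact interactions \cite{Brivio,Degrande}, and their symmetry properties in $t\bar t$ plus jet production at tree level are discussed in \cite{Basan}. We are not aware of a bound which covers all masses and couplings.

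In this paper we give such a bound. We first extend the charge conjugation argument of Furry \cite{Furry} and of K\"uhn and Rodrigo \cite{KR} to all orders in the torsion couplings. It shows that the electroweak interference is the whole torsion contribution to the asymmetric cross section at the order where the SM asymmetry first appears. We then maximize the asymmetry over all torsion spectra and find
\begin{equation}
A_{FB}\le\tfrac12\Big(A_*+\sqrt{A_*^2+k^2}\Big),
\label{intro}
\end{equation}
where $A_*$ is close to the SM asymmetry and $k\lesssim1.6\,\alpha/\alpha_s$ contains no torsion parameter. Numerically, torsion can add at most $0.022$ to the inclusive asymmetry. No experimental constraint on torsion is needed for this result. We also show that the shift is negative in the model of \cite{AM}, and we use a recent CMS search \cite{CMS} to enlarge the excluded region of \cite{deA}.

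Section~2 introduces the model, proves the selection rule and gives the partonic cross section. In section~3 we derive the bound on the asymmetry, evaluate it, and obtain the limit on the torsion mass. Section~4 contains our conclusions.

\section{Space-time torsion and its effect on top pair production}

Torsion is the antisymmetric part of the affine connection. It decomposes into a trace vector $T_\mu$, an axial vector $S_\mu$ and a traceless remainder, and minimally coupled fermions feel only $S_\mu$ \cite{Shapiro}. As in \cite{BS,AM,deA}, we keep this component alone, take the metric to be flat and treat the couplings as free. We allow any finite number of torsion states:
\begin{equation}
{\cal L}={\cal L}_{\SM}+\sum_i\Big[-\tfrac14S_{i\,\mu\nu}S_i^{\mu\nu}+\tfrac12M_i^2S_{i\,\mu}S_i^\mu
+\sum_f\eta_f^{(i)}S_{i\,\mu}\,\bar\psi_f\gamma^\mu\gamma_5\psi_f\Big],
\label{L}
\end{equation}
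where $S_{i\,\mu\nu}=\partial_\mu S_{i\,\nu}-\partial_\nu S_{i\,\mu}$. The couplings $\eta_f^{(i)}$ are real and of either sign. The model of \cite{AM} has one state and $\eta_f=\eta$ for all fermions. We neglect quark mixing and all quark masses except $m_t$. The top quarks are on shell, and spins and colours are summed or averaged.

We begin with the electroweak interactions switched off. Consider final states with one $t\bar t$ pair and any number of other particles. Let $W$ be an infrared-safe function of the final momenta which changes sign when the momenta of $t$ and $\bar t$ are interchanged. The numerators of $A_{FB}$ and $A_C$ are of the form $\int W\,d\sigma$. We claim that, in every partonic channel,
\begin{equation}
\int W\,d\sigma=O(\alpha_s^3)\qquad\text{at every order in the couplings }\eta .
\label{rule}
\end{equation}

To prove this, write the cross section as a sum of cut diagrams. There is no top quark in the initial state, so all top lines are closed. A closed line crosses the cut an even number of times, and hence the final $t$ and $\bar t$ lie on the same line. Reversing the arrow on this line is a one-to-one map of the set of cut diagrams onto itself. It interchanges the momenta of $t$ and $\bar t$, and so reverses the sign of $W$. It preserves the denominators, the symmetry factors and the signs from Fermi statistics.

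The two Dirac traces are compared by transposition. With ${\cal C}$ the charge conjugation matrix,
\begin{align}
(\gamma\!\cdot\!p+m_t)^T&={\cal C}(-\gamma\!\cdot\!p+m_t){\cal C}^{-1},\nonumber\\
(\gamma^\mu)^T&=-{\cal C}\gamma^\mu{\cal C}^{-1},\qquad
(\gamma^\mu\gamma_5)^T={\cal C}\gamma^\mu\gamma_5{\cal C}^{-1}.
\label{C}
\end{align}
The first relation turns the numerator of each propagator, cut or uncut, into that of the reversed line. Each gluon vertex gives a minus sign and each torsion vertex gives a plus sign. The order of the colour matrices is reversed. If the line carries $n$ gluon vertices, a diagram and its image therefore contribute to $\int W\,d\sigma$ in the combination
\begin{equation}
\tau^{a_1\ldots a_n}=\Tr(T^{a_1}\cdots T^{a_n})-(-1)^n\,\Tr(T^{a_n}\cdots T^{a_1}),
\end{equation}
contracted with the colour factor of the rest of the diagram. The number of torsion vertices does not enter.

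Up to order $g_s^4$ we have $n\le4$. For $n=0,1,2$ the tensor $\tau$ vanishes, because $\Tr\,T^a=0$ and the trace is cyclic. For the other two cases, note that every gluon line, whether internal, cut or incoming, contracts two adjoint indices with $\delta^{ab}$. For $n=3$ we have $\tau^{abc}=d^{abc}/2$, and the diagram contains at most one further QCD vertex, of order $g_s$. Either this is a three-gluon vertex joined to all three indices, or two of the indices are contracted with each other. Both possibilities give zero, since $d^{abc}f^{abc}=0$ and $d^{aab}=0$. For $n=4$ there is no further QCD vertex and the indices are contracted in pairs. The traces $\Tr(T^aT^aT^bT^b)$ and $\Tr(T^aT^bT^aT^b)$ are unchanged by reversal, so the result is again zero.

This cancellation takes place between integrands. It holds in dimensional regularization if the axial vertex is written as $\frac12[\gamma^\mu,\gamma_5]$, which still satisfies (\ref{C}). Ultraviolet subtractions act on a diagram and its image in the same way, and collinear subtractions are convolutions of lower-order cross sections which are already symmetric. This proves (\ref{rule}).

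We now restore the electroweak interactions. We count $\alpha\sim\alpha_s^2$, as usual, and $\eta^2/4\pi\sim\alpha_s$, which allows torsion exchange to be as strong as gluon exchange. The cross section then starts at order $\alpha_s^2$ with tree diagrams. Its asymmetric part starts at order $\alpha_s^3$, where the possible terms are
\begin{equation}
\alpha_s^3,\qquad \alpha_s^2\eta^2,\quad\alpha_s\eta^4,\quad\eta^6,\qquad\alpha\alpha_s,\qquad\alpha\eta^2 .
\end{equation}
The first is the QCD asymmetry. The next three, which contain the one-loop and real-emission corrections involving torsion, vanish by (\ref{rule}). The fifth vanishes by colour. At leading order, therefore, all torsion effects in the numerator and the denominator of an asymmetry come from the tree diagrams for $q\bar q\to t\bar t$.

Let $J^f_V$ and $J^f_A$ be the spinor currents with $\gamma^\mu$ and $\gamma^\mu\gamma_5$, and let $s$ be the squared partonic energy. The longitudinal parts of the propagators vanish on the massless current. Leaving out $W$ exchange in the negligible $b\bar b$ channel, the amplitude is
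\begin{equation}
{\cal M}=\frac1s\Big[g_s^2\,(T^a\otimes T^a)\,J^q_V\!\cdot\!J^t_V
+(1\otimes1)\Big(x_q\,J^q_A\!\cdot\!J^t_A+\!\!\sum_{X,Y=V,A}\!\!C_{XY}\,J^q_X\!\cdot\!J^t_Y\Big)\Big].
\end{equation}
Torsion enters only through
\begin{equation}
x_q(s)=\sum_i\frac{\eta_q^{(i)}\eta_t^{(i)}\,s}{s-M_i^2+iM_i\Gamma_i},
\label{x}
\end{equation}
where $\Gamma_i$ are the widths. The electroweak coefficients, which depend on the flavour $q$, are
\begin{gather}
C_{VV}=e^2(Q_qQ_t+v_qv_t\zeta),\qquad C_{AA}=e^2a_qa_t\zeta,\nonumber\\
C_{VA}=e^2v_qa_t\zeta,\qquad C_{AV}=e^2a_qv_t\zeta,
\end{gather}
with $v_f=T^3_f/2-Q_fs_W^2$, $a_f=-T^3_f/2$ and $\zeta=s/[s_W^2c_W^2(s-M_Z^2)]$.

The averaged colour factor is $2/9$ for the square of the octet term and $1$ for the square of the singlet term. For their interference it is $(\Tr\,T^a)^2/9=0$. The term of order $g_s^2\eta_q\eta_t$ given in \cite{AM} is thus absent.

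Let $\beta=\sqrt{1-4m_t^2/s}$ and $c=\cos\theta$, where $\theta$ is the angle between $q$ and $t$ in the partonic frame. For a quark of chirality $h=\pm1$, put
\begin{equation}
z_q=C_{AA}+x_q,\qquad {\cal V}_h=C_{VV}+hC_{AV},\qquad {\cal A}_h=C_{VA}+hz_q .
\end{equation}
Up to phases, the two singlet amplitudes with opposite $t$ and $\bar t$ helicities are $({\cal V}_h\pm\beta{\cal A}_h)(1\pm hc)$, and the two with equal helicities are ${\cal V}_h\sqrt{1-\beta^2}\sin\theta$. Summing their squares, averaging over the initial spins and adding the octet term, we get
\begin{align}
\frac{d\hat\sigma}{dc}=\frac{\beta}{32\pi s}\Big[&\big(\tfrac29g_s^4+C_{VV}^2+C_{AV}^2\big)(2-\beta^2+\beta^2c^2)\nonumber\\
&+\big(C_{VA}^2+|z_q|^2\big)\beta^2(1+c^2)\nonumber\\
&+4\beta c\,\big(C_{VV}\,\re z_q+C_{AV}C_{VA}\big)\Big].
\label{born}
\end{align}
This is the standard result for spin-one exchange. For $x_q=0$ its last line agrees with Eq.~(7) of \cite{HP}.

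The power of $\alpha_s$ in (\ref{rule}) cannot be raised, even for the torsion-dependent part. A heavy state of mass $M$ gives a singlet axial-axial contact interaction with coefficient $c_A^1=-\eta_q\eta_t/M^2$. In terms of the singlet and octet vector-vector and axial-axial coefficients, the known one-loop current-current evolution \cite{BMU} reads
\begin{equation}
\mu\frac{d}{d\mu}\begin{pmatrix}c_A^1\\c_V^8\\c_A^8\\c_V^1\end{pmatrix}
=\frac{\alpha_s}{4\pi}\begin{pmatrix}0&8/3&0&0\\12&-9&5&0\\0&5&-9&12\\0&0&8/3&0\end{pmatrix}
\begin{pmatrix}c_A^1\\c_V^8\\c_A^8\\c_V^1\end{pmatrix}.
\end{equation}
Two iterations give $c_A^8(\mu)=30(\alpha_s/4\pi)^2\ln^2(M/\mu)\,c_A^1(M)$. Penguin mixing does not change this term, since it vanishes on $c_A^1$ by colour and always produces a vector current. The interference of $c_A^8$ with the gluon is odd in $c$ and of order $\alpha_s^3\eta_q\eta_t$. Its ratio to the electroweak interference is $2g_s^2c_A^8/(9C_{VV}c_A^1)$. With the inputs of the next section this is $0.014\ln^2(M/\mu)$ for $u$ quarks, or $5\%$ for $M=3$~TeV and $\mu=450$~GeV.

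\section{Observables and numerical bounds}

In this section we derive the bound (\ref{intro}) and compare it with the Tevatron measurements. We then consider a universal coupling and the LHC limit on the torsion mass.

Fix any range of $M_{t\bar t}=\sqrt s$, which may be the full range. Let $\sigma$ be the Tevatron cross section in this range, and define
\begin{equation}
A_{FB}=\frac N\sigma,\qquad N=\sigma(y_t>y_{\bar t})-\sigma(y_t<y_{\bar t}),
\end{equation}
where $y$ is the rapidity. Let $L_q^{+}(s)$ be the $q\bar q$ luminosity with the quark taken from the proton, and $L_q^{-}(s)$ that with the quark taken from the antiproton. We write $L_q=L_q^++L_q^-$ and $D_q=(L_q^+-L_q^-)/L_q$, and abbreviate the convolution by
\begin{equation}
\langle F\rangle=\sum_q\int ds\,L_q(s)\,\frac{\beta}{32\pi s}\,F_q(s).
\end{equation}
In this notation the leading QCD cross section for $q\bar q$ annihilation is
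\begin{equation}
\sigma_{q\bar q}=\big\langle\tfrac8{27}g_s^4(3-\beta^2)\big\rangle .
\label{qcd}
\end{equation}
Integrating (\ref{born}) over the two hemispheres gives
\begin{equation}
\sigma=\sigma_*+\big\langle\tfrac83\beta^2|z|^2\big\rangle,\qquad
N=N_*+\big\langle4\beta D\,C_{VV}\,\re z\big\rangle,
\label{sN}
\end{equation}
where
\begin{equation}
\sigma_*=\sigma_{\SM}-\big\langle\tfrac83\beta^2C_{AA}^2\big\rangle,\qquad
N_*=N_{\SM}-\big\langle4\beta D\,C_{VV}C_{AA}\big\rangle
\label{star}
\end{equation}
do not depend on torsion.

The integrand of $N-N_*$ is the product of $\sqrt{8/3}\,\beta\,\re z$ and $\sqrt6\,DC_{VV}$. The Cauchy--Schwarz inequality therefore confines every model of the form (\ref{L}) to the region
\begin{equation}
(N-N_*)^2\le K\,(\sigma-\sigma_*),\qquad K=\big\langle6D^2C_{VV}^2\big\rangle .
\label{parabola}
\end{equation}
Put $A_*=N_*/\sigma_*$, $k^2=K/\sigma_*$ and $\sigma-\sigma_*=\sigma_*\tan^2\phi$ with $0\le\phi<\pi/2$. Then
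\begin{equation}
A_{FB}\le\frac{A_*+k\tan\phi}{1+\tan^2\phi}
=\tfrac12\big(A_*+A_*\cos2\phi+k\sin2\phi\big),
\end{equation}
and the same expression with $k\to-k$ is a lower bound. Taking the extrema over $\phi$, we obtain our main result:
\begin{equation}
A_-\le A_{FB}\le A_+,\qquad A_\pm=\tfrac12\Big(A_*\pm\sqrt{A_*^2+k^2}\Big).
\label{main}
\end{equation}
The reason for the bound is that $N$ is linear in the torsion amplitude while $\sigma$ is quadratic. A weak torsion field has little effect, and a strong one dilutes the asymmetry with symmetric events.

These bounds cannot be improved for amplitudes of the form (\ref{x}). Equality holds in (\ref{parabola}) for $z_q=\lambda D_qC_{VV}/\beta$, and the real constant $\lambda$ sweeps out the whole boundary. This function has a finite norm $\langle\beta^2|z|^2\rangle^{1/2}$, so it can be approximated in that norm by continuous functions. Now take poles of negligible width near some $M^2$ outside the kinematic range, with a separate set for each flavour. Finite differences in $M^2$ approximate all the functions $s/(s-M^2)^j$, $j\ge1$, uniformly. By the Weierstrass theorem in the variable $1/(s-M^2)$, their real linear combinations approximate any real continuous function on the kinematic range. Since $\sigma$ and $N$ are continuous in the above norm, $A_+$ is the supremum of $A_{FB}$ and $A_-$ is its infimum.

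For the numerical values we take $m_t=172.5$~GeV, $M_Z=91.19$~GeV, $s_W^2=0.231$, $\alpha=1/128$ and $\alpha_s(m_t)=0.108$. For all $s\ge4m_t^2$ we then have $5.62<\zeta<6.06$, and for up-type and down-type quarks
\begin{gather}
0.496<C_{VV}^u/e^2<0.501,\qquad 0.315<-C_{VV}^d/e^2<0.323,\nonumber\\
0<C_{AA}^u/e^2=-C_{AA}^d/e^2<0.379 .
\label{numbers}
\end{gather}
We can bound $K$ and $\sigma_*$ without evaluating a convolution, by dividing their integrands by that of (\ref{qcd}). The two ratios are
\begin{equation}
\frac{81\,C_{VV}^2}{4g_s^4(3-\beta^2)}\le0.0133,\qquad
\frac{9\beta^2C_{AA}^2}{g_s^4(3-\beta^2)}\le0.0034 .
\label{ratios}
\end{equation}
Hence $K\le0.0133\,\sigma_{\SM}$ and $\sigma_*\ge0.9966\,\sigma_{\SM}$. We take the quark densities in the proton to be no smaller than the antiquark densities, so that $D_q\ge0$. Since $C_{VV}C_{AA}>0$ for every flavour, (\ref{star}) gives $N_*\le N_{\SM}$. In any mass range with a positive SM asymmetry $A_{\SM}$ it follows that
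\begin{equation}
A_*\le A_{\SM}/0.9966,\qquad k\le0.116 .
\label{general}
\end{equation}
The bound $A_+$ increases with both $A_*$ and $k$. Inserting the best available inclusive prediction, $A_{\SM}=0.095$ \cite{CFM}, gives $A_{FB}\le0.123$ with no further information on the parton densities.

Published SM cross sections sharpen this value. At leading order and $\mu=m_t$, Tables~1 and~2 of \cite{HP} give a total of $5.621$~pb. Of this, $4.454$~pb comes from $u\bar u$, $0.777$~pb comes from $d\bar d$, and $2.148$~pb has $M_{t\bar t}>450$~GeV. The sea flavours have $D_q=0$. The factor $1/(3-\beta^2)$ is at most $0.387$ below 450~GeV and at most $1/2$ above. The estimate of $K$ is largest if all the high-mass events are assigned to $u\bar u$, which leaves $2.306$~pb of $u\bar u$ events at low mass. Thus
\begin{align}
k^2&\le\frac{81\alpha^2}{4\alpha_s^2}\,
\frac{0.501^2\,(0.387\times2.306+0.5\times2.148)+0.323^2\times0.387\times0.777}{0.9966\times5.621}\nonumber\\
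&<0.0100,
\end{align}
and the inclusive asymmetry satisfies
\begin{equation}
A_{FB}\le0.117 .
\label{117}
\end{equation}
Little is lost in this estimate. In the valence approximation $D_u=D_d=1$, the inequality $1/(3-\beta^2)\ge1/3$ gives $k>0.085$.

Table~\ref{tab1} compares the bounds with the data. Torsion can supply about one third of the early CDF excess and one fifth of the D0 excess at most. Reaching the bound requires $\tan\phi=k/2A_+$, which for $k=0.1$ raises the cross section by $18\%$. Moreover, $A_+-A_*$ decreases as $A_*$ grows, so there is no additional room at high invariant mass, where the reported excess was largest.

\begin{table}[ht]
\centering
\begin{tabular}{lcccl}
\hline
Sample & $A_{\SM}$ & Bound on $k$ & Bound on $A_{FB}$ & Measured\\
\hline
Inclusive & $0.095$ \cite{CFM} & $0.100$ & $0.117$ & $0.158\pm0.075$ \cite{CDF11}\\
 & & & & $0.196\pm0.065$ \cite{D0}\\
 & & & & $0.128\pm0.025$ \cite{comb}\\
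$M_{t\bar t}>450$ GeV & $0.128$ \cite{HP} & $0.116$ & $0.151$ & $0.30\pm0.07$ \cite{CDF12}\\
\hline
\end{tabular}
\caption{Leading-order upper bounds on the Tevatron asymmetry, valid for all torsion masses, widths and flavour-diagonal couplings.}
\label{tab1}
\end{table}

The numbers depend mildly on the SM inputs. With $A_{\SM}=0.089$ from \cite{HP} the inclusive bound is $0.112$. With $A_{\SM}=0.102$ and the smaller coupling $\alpha_s=0.099$ it is $0.127$. The omitted torsion terms, such as $\alpha_s^2\eta^2$ in $\sigma$ and $\alpha_s^3\eta^2$ in $N$, are one order higher in the counting of section~2, and we have not calculated them in full. To judge their importance, note that an asymmetry $A$ requires $k^2\ge4A(A-A_*)$. The value of $k^2$ would have to grow about fourfold to reach $0.158$ and eightfold to reach $0.196$.

The same argument applies to $A_C$ at the LHC, and to any other charge asymmetry with cuts on the top momenta that are symmetric under $t\leftrightarrow\bar t$. For such cuts only the even terms of (\ref{born}) enter $\sigma$ and only the odd term enters $N$. Applying the Cauchy--Schwarz inequality before the angular integration gives (\ref{parabola}) and (\ref{main}), with the integrand of $K$ replaced by $16c^2C_{VV}^2/(1+c^2)$. Because
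\begin{equation}
\frac{4c^2}{1+c^2}\le1+c^2\le2-\beta^2+\beta^2c^2,
\end{equation}
we find $K\le18\max(C_{VV}^2/g_s^4)\,\sigma_{q\bar q}\le0.024\,\sigma_{q\bar q}$, where $\sigma_{q\bar q}$ now includes the cuts. At the LHC, $k^2$ is thus suppressed by the small fraction of $q\bar q$ events.

We now turn to the model of \cite{AM}, with one state, a universal coupling $\eta\ne0$ and a mass $M$ above the chosen range of $M_{t\bar t}$. Here $x_q=x$ is the same for all flavours and $\re x<0$. From (\ref{sN}) and (\ref{star}),
\begin{equation}
(A_{FB}-A_{\SM})\,\sigma=\Big\langle\re x\,\big(4\beta DC_{VV}-\tfrac{16}3A_{\SM}\beta^2C_{AA}\big)-\tfrac83A_{\SM}\beta^2|x|^2\Big\rangle .
\label{shift}
\end{equation}
Let $L=\sum_qL_q$, and suppose that $L_u^+\ge\frac34L$ at each $s$. This expresses the dominance of valence $u$ quarks at the Tevatron, where $u\bar u$ gives $85\%$ of the $q\bar q$ cross section \cite{HP}. By (\ref{numbers}),
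\begin{gather}
\sum_qL_qD_qC_{VV}\ge\big(\tfrac34\times0.496-\tfrac14\times0.501\big)e^2L>0.246\,e^2L,\nonumber\\
\sum_qL_qC_{AA}\le0.379\,e^2L .
\end{gather}
For $0\le A_{\SM}\le0.48$, the flavour sum multiplying $\re x$ in (\ref{shift}) is therefore at least $\beta e^2L\,(0.984-2.03A_{\SM})>0$. The first term of (\ref{shift}) is negative and the second is not positive, so
\begin{equation}
A_{FB}<A_{\SM}
\end{equation}
for every value of the coupling.

The effect is also very small at the point $\eta=0.2$, $M=3$~TeV, which was used in \cite{AM} to describe the mass dependence of the CDF data. For $M_{t\bar t}\le800$~GeV we have $|x|<0.0031$. Comparing integrands with (\ref{qcd}) as before, and using the largest values of $|x|$ and of the coefficients, we obtain
\begin{align}
\frac{|N-N_{\SM}|}{\sigma_{\SM}}&\le\frac{27\,|C_{VV}|\,|x|}{4g_s^4}<6\times10^{-4},\nonumber\\
\frac{|\sigma-\sigma_{\SM}|}{\sigma_{\SM}}&\le\frac{9\,|x|\,(|x|+2|C_{AA}|)}{2g_s^4}<6\times10^{-4}.
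\end{align}
The asymmetry changes by less than $0.001$ in every such mass bin.

A heavy torsion field is better tested by the $t\bar t$ mass spectrum at the LHC. Following \cite{deA}, we take one state with a coupling $\eta_t$ to the top quark and a common coupling $\eta_f$ to the other fermions. Its width is
\begin{equation}
\Gamma=\frac M{12\pi}\big(\nu\,\eta_f^2+3b\,\eta_t^2\big),\qquad b=\Big(1-\frac{4m_t^2}{M^2}\Big)^{3/2}.
\end{equation}
The light quarks contribute $15$ to $\nu$ and the leptons at most $6$. We use only $\nu\le21$, so a torsion field which does not couple to leptons is included.

With $138~{\rm fb}^{-1}$ at 13~TeV, CMS excludes an axial-vector dark matter mediator with a mass between $1.0$ and $4.2$~TeV \cite{CMS}. This mediator has the coupling $1/4$ to all quarks, none to leptons, and the coupling $1$ to a Dirac fermion of mass 10~GeV. Neglecting that mass, its width is $\Gamma_0=(31+3b)M/192\pi$. As in \cite{CMS,deA}, we neglect the interference of the resonance with the SM background. At equal mass and fixed $s$, the torsion and mediator signals then have the same flavour composition, angular distribution and spin correlations. Their ratio is
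\begin{equation}
R(s)=(16\eta_f\eta_t)^2\,\frac{(s-M^2)^2+M^2\Gamma_0^2}{(s-M^2)^2+M^2\Gamma^2}
\ \ge\ (16\eta_f\eta_t)^2\min\Big(1,\frac{\Gamma_0^2}{\Gamma^2}\Big).
\end{equation}
With $r=|\eta_t/\eta_f|$, we therefore have $R(s)\ge1$ for all $s$ provided that
\begin{equation}
16|\eta_f\eta_t|\ge1\qquad\text{and}\qquad 3b\,r^2-(31+3b)\,r+\nu\le0 .
\end{equation}
For $M\ge1$~TeV we have $0.82<b<1$. The quadratic is at most $(1-2b)/3<0$ at $r=2/3$ and at most $270b-289<0$ at $r=10$. Being convex, it is negative between these values.

Under these conditions the torsion signal is at least as large as the excluded one in every bin, whatever the detector response. We make the usual assumption of a recast, that such a signal is excluded as well; we have not repeated the CMS fit. The excluded region then contains
\begin{equation}
1.0~{\rm TeV}\le M\le4.2~{\rm TeV},\qquad|\eta_f\eta_t|\ge\tfrac1{16},\qquad\tfrac23\le|\eta_t/\eta_f|\le10 .
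\label{region}
\end{equation}
For a universal coupling the condition is $|\eta|\ge1/4$. The region covers nine of the ten coupling choices tabulated in \cite{deA}, as Table~\ref{tab2} shows. Their widths are at most $21\%$ of the mass, within the range examined by CMS. If torsion couples to leptons, dilepton searches constrain $\eta_f$ separately and can be stronger, but they do not test the coupling to the top quark directly.

\begin{table}[ht]
\centering
\begin{tabular}{llccccc}
\hline
 & $\eta_f$ & $0.1$ & $0.2$ & $0.3$ & $0.4$ & $0.5$\\
\hline
$\eta_t=0.5$ & Ref.~\cite{deA} & $1.72$ & $1.96$ & $2.05$ & $2.15$ & $2.22$\\
 & Eq.~(\ref{region}) & -- & $4.2$ & $4.2$ & $4.2$ & $4.2$\\
$\eta_t=1.0$ & Ref.~\cite{deA} & $1.80$ & $2.16$ & $2.40$ & $2.51$ & $2.69$\\
 & Eq.~(\ref{region}) & $4.2$ & $4.2$ & $4.2$ & $4.2$ & $4.2$\\
\hline
\end{tabular}
\caption{Lower limits on the torsion mass, in TeV, from $t\bar t$ production at the LHC.}
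\label{tab2}
\end{table}

\section{Concluding remarks}

We have determined the range of top pair asymmetries which axial torsion can produce. To all orders in the torsion couplings, torsion and QCD give no charge asymmetry below order $\alpha_s^3$. The leading torsion effect is then the interference with the photon and the $Z$ boson, and at this order every torsion spectrum obeys the optimal bound (\ref{main}). It gives $A_{FB}\le0.117$ for the inclusive Tevatron sample and $A_{FB}\le0.151$ for $M_{t\bar t}>450$~GeV. A heavy torsion field with a universal coupling lowers the asymmetry, so the explanation of the Tevatron excess proposed in \cite{AM} does not hold. The bound relies on the couplings being axial and flavour diagonal. It does not cover models in which torsion changes flavour, mixes with the $Z$ boson, or also couples through the trace $T_\mu$.

We have also shown that, in the coupling range (\ref{region}), the torsion signal at the LHC is at least as large at every invariant mass as a signal excluded by CMS. Within the usual assumptions of a recast, this raises the $t\bar t$ limit on the torsion mass in that range to $4.2$~TeV.

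\end{document}
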